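\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\prindiv}{div}
\DeclareMathOperator{\Tr}{Tr}

\title{Effective asymptotics of stability thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit bound for the difference between the stability thresholds of a big line bundle and their approximations at level $m$. The constant depends only on the dimension, a Seshadri constant and a pseudo-effective threshold, and it is optimal up to an absolute factor. The bound holds at every level, in every characteristic, and uniformly over all divisorial valuations. For Fano manifolds of dimension $n$, the relative error is at most $3n^2(n+1)/m$. This strengthens Peng's theorem on the rate of convergence.
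\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\alpha$-invariant of Tian \cite{Tia87} and the $\delta$-invariant of Fujita--Odaka \cite{FO18} measure the singularities of divisors in the multiples of a line bundle $L$. The second one detects K-stability of Fano varieties. They are the limits of numbers $\alpha_m(L)$ and $\delta_m(L)$ which depend only on the linear system $|mL|$. To learn about the limit from a single level, one has to know how large the error can be at that level.

For ample $L$, Blum--Jonsson proved that $\alpha_m-\alpha=O(1/m)$ \cite[Corollary 5.2]{BJ20}, and Blum--Liu approximated $\delta$ uniformly in bounded families \cite[Theorem 5.2]{BL22}. Jin--Rubinstein--Tian \cite{JRT24} introduced thresholds $\delta_{m,k}$, for $1\le k\le N_m:=h^0(X,mL)$, which run from $\alpha_m$ to $\delta_m$, together with their limits $\delta^\tau$ as $k/N_m\to\tau$. For big $L$ they proved $\delta_m\geq\delta-O(1/m)$, and the opposite inequality when a divisorial valuation computes $\delta$. Peng \cite[Theorem 1.1]{Pen25} removed this assumption: for every big line bundle on a complex projective klt pair,
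\[
|\alpha_m(L)-\alpha(L)|\le \frac Cm\quad\text{and}\quad|\delta_m(L)-\delta(L)|\le\frac Cm .
\]
The order $1/m$ cannot be improved \cite{JR24}, \cite{Jin24}.

Peng's constant for $\delta$ comes from a Newton--Okounkov body attached to a minimizing valuation, which is found by a generic limit argument (on such minimizers see also \cite{KL26}). The constant is therefore not effective, and it is not controlled when the pair or the line bundle varies. The introduction of \cite{Pen25} leaves open whether $|S_m(v)-S(v)|$ can be bounded uniformly in the valuation $v$.

We prove such a bound, and we determine the constant up to an absolute factor. Two invariants of a big line bundle $L$ on an $n$-dimensional pair $(X,D)$ enter:
\begin{align*}
\varepsilon&=\sup\{s/\ell:\ \ell L\text{ separates $s$-jets at some smooth point of }X\},\\
a&=\inf\{t\geq0:\ tL-(K_X+D)\text{ is big}\}.
\end{align*}
Over $\bC$, the first is the moving Seshadri constant of $L$ at a very general point. Put
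\[
\Lambda=a+\frac{3n}{\varepsilon}\qquad\text{and}\qquad\omega(\tau)=1-\frac n{n+1}\,\tau^{1/n}.
\]

\begin{thm}\label{thm:main}
Let $(X,D)$ be an $n$-dimensional projective klt pair over an algebraically closed field of any characteristic, and let $L$ be a big line bundle on $X$. For every $m\geq1$ with $N_m>0$,
\[
0\le\alpha_m(L)-\alpha(L)\le\frac{\Lambda}{m}\,\alpha_m(L)\quad\text{and}\quad|\delta_m(L)-\delta(L)|\le\frac{(n+1)\Lambda}{m}\,\delta_m(L).
\]
More generally, for every $1\le k\le N_m$ and $\tau=k/N_m$,
\[
|\delta_{m,k}(L)-\delta^{\tau}(L)|\le\frac{\Lambda}{m\,\omega(\tau)}\,\delta_{m,k}(L).
\]
\end{thm}

For $m\geq2(n+1)\Lambda$ this gives Peng's theorem with $C=2(n+1)\Lambda\,\delta(L)$. The last inequality also improves the rate in \cite[Theorem 5.1]{Pen25}. For a fixed $k\geq2$, for example, the error $O(m^{-1/n})$ there becomes $O(1/m)$ (Remark~\ref{rem:compare}). Over $\bC$ we show in addition that the rate $O(1/m)$ for $\alpha_m$ and $\delta_m$ does not require $L$ to be big (Theorem~\ref{thm:nonbig}).

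The next theorem shows that Theorem~\ref{thm:main} is optimal up to an absolute factor. Part (a) concerns the term $a$ and the dependence on $\tau$, and part (b) concerns the term $n/\varepsilon$.

\begin{thm}\label{thm:sharp}
Let the ground field be $\bC$.
\begin{itemize}
\item[(a)] For every $n\geq2$ there are $n$-dimensional klt pairs $(X,D)$ and ample line bundles $L$, with $X$ smooth and $a\varepsilon$ arbitrarily large, such that for all large $m$, all $1\le k\le N_m$ and $\tau=k/N_m$,
\[
\alpha_m-\alpha\geq\frac1{11}\cdot\frac{\Lambda}{m}\,\alpha_m\quad\text{and}\quad
\delta_{m,k}-\delta^{\tau}\geq\frac1{11}\cdot\frac{\Lambda}{m\,\omega(\tau)}\,\delta_{m,k}.
\]
\item[(b)] For every $n\geq3$ and every large $m$, there are two big line bundles on $n$-dimensional toric klt pairs, both with $a=0$ and $\varepsilon\geq\frac12$, for which respectively
\[
\alpha_m-\alpha=\frac{n-1}{2m}\,\alpha_m\quad\text{and}\quad\delta-\delta_m\geq\frac{n(n-2)}{7m}\,\delta_m.
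\]
\end{itemize}
\end{thm}

Since $\Lambda$ is explicit, Theorem~\ref{thm:main} applies uniformly to whole classes of varieties, including unbounded ones.

\begin{cor}\label{cor:uniform}
Let the ground field be $\bC$.
\begin{itemize}
\item[(a)] If $L$ is nef and big and $-(K_X+D)$ is pseudo-effective, then $\Lambda\le3n^2$. In particular, every polarized klt log Fano or log Calabi--Yau pair satisfies
\[
\alpha_m-\alpha\le\frac{3n^2}{m}\,\alpha_m\quad\text{and}\quad|\delta_m-\delta|\le\frac{3n^2(n+1)}{m}\,\delta_m.
\]
\item[(b)] Consider a projective $\bQ$-Gorenstein family of klt pairs over a variety, with a line bundle that is big on every geometric fiber. Then $\Lambda$ is bounded on the family.
\end{itemize}
\end{cor}

Thus a Fano manifold is K-stable as soon as $(1-3n^2(n+1)/m)\,\delta_m(-K_X)>1$ for one value of $m$. We do not determine the best growth in $n$ in Corollary~\ref{cor:uniform}(a), because the line bundles in Theorem~\ref{thm:sharp}(b) are not nef.

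The main ingredient is a pair of Riemann--Roch type inequalities, in the spirit of \cite{KM83}, for the sections that vanish to a given order along a divisor $E$ over $X$. We write $A(E)$ for the log discrepancy of $E$, and $\cF^\lambda R_m$ for the space of sections of $mL$ with $\ord_E\geq\lambda$.

\begin{thm}\label{thm:RR}
Let $(X,D)$ be an $n$-dimensional projective pair, $L$ a big line bundle, and $E$ a divisor over $X$ with $A(E)\geq0$. Put $c=n/\varepsilon$ and $b=a+c$. For all $m\geq1$ and $\lambda\geq0$:
\begin{itemize}
\item[(a)] $n!\dim\cF^\lambda R_m\le\vol\big((m+c)L-\lambda E\big)$;
\item[(b)] $n!\dim\cF^{\lambda-A(E)}R_m\geq\vol\big((m-b)L-\lambda E\big)$ if $m>b$.
\end{itemize}
\end{thm}

\noindent\textbf{Strategy of proof.}
Both parts of Theorem~\ref{thm:RR} compare level $m$ with a level of size about $qm$, where $q\to\infty$. Separation of jets provides $q^n$ sections $g_\beta$ of degree about $cq$, whose leading terms at a smooth point are the monomials with all exponents less than $q$. For (a), we multiply the $g_\beta$ by $q$-th powers and count leading terms, as in the theory of Newton--Okounkov bodies \cite{LM09}. For (b), we work in characteristic $p$ with $q=p^e$. The $g_\beta$ then form a basis of the function field over its $q$-th powers, so the Frobenius trace embeds a space of sections of high degree into $q^n$ copies of $H^0(X,mL)$. Characteristic zero follows by reduction. Integrating the two inequalities in $\lambda$ gives the uniform bound on $S_m-S$ (Theorem~\ref{thm:valuation}), and hence Theorem~\ref{thm:main}. Neither minimizing valuations nor the minimal model program are used.

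Several of these ideas have earlier sources. The shift by $A(E)$ appears in the uniform Fujita approximations of \cite[Section 5]{BJ20} and \cite[Section 4]{Pen25}. There it comes from multiplier ideals and controls volumes of auxiliary linear series, rather than $\dim\cF^\lambda R_m$. Musta\c t\u a--Schwede \cite{MS14} combined jets with the Frobenius trace to produce adjoint sections. The relation between the trace and discrepancies is as in \cite{HW02}. Comparing a Frobenius pushforward with a free module to get uniform convergence is familiar from Hilbert--Kunz theory \cite{Tuc12}.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:RR} proves Theorem~\ref{thm:RR}. In Section~\ref{sec:asymp} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:uniform}, and treat line bundles that are not big. Section~\ref{sec:sharp} contains the examples for Theorem~\ref{thm:sharp}.

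\section{Preliminary results}\label{sec:prelim}

The ground field is algebraically closed, of any characteristic unless stated otherwise. A \emph{pair} $(X,D)$ consists of a normal projective variety $X$ of dimension $n\geq1$ and an effective $\bQ$-divisor $D$ with $K_X+D$ $\bQ$-Cartier. A \emph{divisor over $X$} is a prime divisor $E$ on a normal projective birational model $\pi:Y\to X$. Its log discrepancy is $A(E)=1+\ord_E(K_Y-\pi^*(K_X+D))$, and the pair is \emph{klt} if $A(E)>0$ for all $E$.

Except in Section~\ref{subsec:nonbig}, $L$ is a big line bundle. We write $R_m=H^0(X,mL)$, $N_m=\dim R_m$ and $V=\vol(L)$. The constants $c=n/\varepsilon$ and $b=a+c$ are those of Theorem~\ref{thm:RR}, so that $\Lambda=b+2c$.

\subsection{Filtrations and volumes}
Let $E$ be a divisor over $X$. For $\lambda\in\bR$ put $\cF^\lambda R_m=\{s\in R_m:\ord_E(s)\geq\lambda\}$. If $N_m>0$, let $mT_m(E)$ be the largest value of $\ord_E$ on $R_m\setminus\{0\}$. Put $T(E)=\sup_mT_m(E)$.

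\begin{lem}[{\cite{BC11}, \cite[Section 2]{BKMS15}}]\label{lem:vol}
We have $0<T(E)<\infty$ and $T(E)=\lim_m T_m(E)$. For $0\le t<T(E)$, the limit
\[
\vol(L-tE):=\lim_{\ell\to\infty}\frac{n!}{\ell^n}\dim\cF^{\ell t}R_\ell
\]
exists and is positive. Its $n$-th root is concave and continuous on $[0,T(E))$.
\end{lem}

We set $\vol(L-tE)=0$ for $t\geq T(E)$, and $\vol(\mu L-\lambda E)=\mu^n\vol(L-\frac\lambda\mu E)$ for real $\mu>0$. Since the filtration is decreasing, continuity gives the following. If $d_q$ are integers with $d_q/q\to\mu$ as $q\to\infty$, and $0\le\lambda<\mu T(E)$, then
\begin{equation}\label{eq:limit}
\frac{n!}{q^n}\dim\cF^{q\lambda}R_{d_q}\longrightarrow\vol(\mu L-\lambda E).
\end{equation}

\subsection{Stability thresholds}
\begin{defn}[cf. \cite{JRT24}]
For $1\le k\le N_m$ and for any real $\tau>0$, put
\begin{align*}
S_{m,k}(E)&=\frac1{mk}\int_0^\infty\min\{k,\dim\cF^\lambda R_m\}\,d\lambda,\\
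S^\tau(E)&=\frac1\tau\int_0^\infty\min\Big\{\tau,\frac{\vol(L-tE)}V\Big\}\,dt.
\end{align*}
If $(X,D)$ is klt and $\tau\le1$, put
\[
\delta_{m,k}(L)=\inf_E\frac{A(E)}{S_{m,k}(E)},\qquad\delta^\tau(L)=\inf_E\frac{A(E)}{S^\tau(E)},\qquad\alpha(L)=\inf_E\frac{A(E)}{T(E)}.
\]
\end{defn}

Equivalently, $S_{m,k}(E)$ is the maximum of $\ord_E(B)$ over the divisors $B=\frac1{mk}\sum_{i=1}^k\prindiv(s_i)$ with $s_1,\dots,s_k\in R_m$ linearly independent. The usual invariants are $S_m=S_{m,N_m}$, $S=S^1$, $\alpha_m=\delta_{m,1}$, $\delta_m=\delta_{m,N_m}$ and $\delta=\delta^1$. In \cite{JRT24} and \cite{Pen25}, $S^\tau$ is defined as the limit of $S_{m,k}$ as $m\to\infty$ and $k/N_m\to\tau$. Theorem~\ref{thm:valuation} shows in particular that the two definitions agree. Values $\tau>1$, for which $S^\tau=S/\tau$, occur only in proofs.

\subsection{Separation of jets}
We say that $\ell L$ \emph{separates $s$-jets} at a smooth point $x$ if $R_\ell\to\ell L\otimes\cO_X/\fm_x^{s+1}$ is surjective. Counting dimensions shows that $\varepsilon<\infty$. If $\ell L$ is the sum of a very ample divisor and an effective divisor, then $\varepsilon\geq1/\ell$. In particular $\varepsilon>0$.

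Suppose that $\ell_0L$ separates $s_0$-jets at a smooth point $x$, where $s_0\geq1$, and put
\begin{equation}\label{eq:c0}
c_0=n\ell_0/s_0 .
\end{equation}
The infimum of all such numbers $c_0$ is $c$. Fix local coordinates $z_1,\dots,z_n$ and a trivialization of $L$ at $x$.

\begin{lem}\label{lem:jets}
For an integer $q\geq1$, put $\ell_q=\ell_0\lceil nq/s_0\rceil$ and $I_q=\{0,\dots,q-1\}^n$. Then $\ell_q/q\to c_0$, and there are sections $g_\beta\in R_{\ell_q}$, for $\beta\in I_q$, with $g_\beta\equiv z^\beta \pmod{\fm_x^{nq+1}}$.
\end{lem}
\begin{proof}
Every monomial of degree at most $js_0$ is a product of $j$ monomials of degree at most $s_0$. It is therefore the lowest homogeneous part of a section of $j\ell_0L$. Hence $j\ell_0L$ separates $js_0$-jets at $x$, and we take $j=\lceil nq/s_0\rceil$.
\end{proof}

The exceptional divisor of the blow-up of $x$ has $A\le n$ and $T\geq s_0/\ell_0$. For a klt pair it follows that
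\begin{equation}\label{eq:alpha}
\alpha(L)\le c.
\end{equation}

\section{Riemann--Roch inequalities with respect to a divisor}\label{sec:RR}

In this section $(X,D)$, $L$ and $E$ are as in Theorem~\ref{thm:RR}. The pair need not be klt. We fix $x$ and $c_0$ as in \eqref{eq:c0}, and use the notation of Lemma~\ref{lem:jets}.

\subsection{The upper bound}
\begin{prop}\label{prop:upper}
For $m\geq1$ and $\lambda\geq0$, we have $n!\dim\cF^\lambda R_m\le\vol((m+c_0)L-\lambda E)$.
\end{prop}
\begin{proof}
Let $k=\dim\cF^\lambda R_m$. We may assume $k>0$, so that $\lambda\le mT(E)<(m+c_0)T(E)$. For a nonzero section $s$, let $\nu(s)\in\bZ_{\geq0}^n$ be the smallest exponent in its Taylor series at $x$, for the graded lexicographic order. Then $\nu$ is additive on products, and $\nu(g_\beta)=\beta$.

Choose a basis $s_1,\dots,s_k$ of $\cF^\lambda R_m$ on which $\nu$ takes distinct values. On the sections
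\[
s_i^qg_\beta\in\cF^{q\lambda}R_{qm+\ell_q}\qquad(1\le i\le k,\ \beta\in I_q)
\]
it takes the pairwise distinct values $q\nu(s_i)+\beta$, so these sections are linearly independent. Thus $q^nk\le\dim\cF^{q\lambda}R_{qm+\ell_q}$. Let $q\to\infty$ and apply \eqref{eq:limit}.
\end{proof}

\subsection{The lower bound}
\begin{prop}\label{prop:lower}
Let $a_0\geq0$ be a rational number such that $a_0L-(K_X+D)$ is big. If $\mu:=m-a_0-c_0>0$ and $0\le\lambda<\mu T(E)$, then
\[
n!\dim\cF^{\lambda-A(E)}R_m\geq\vol(\mu L-\lambda E).
\]
\end{prop}
\begin{proof}
In the first two steps the characteristic is $p>0$, and $q$ is a power of $p$. Let $K$ be the function field of $X$. We represent $L$ by a Cartier divisor whose support misses $x$, and regard each $R_\ell$ as a subspace of $K$.

\medskip\noindent\textbf{Step 1.} We first record how the Frobenius trace affects orders of vanishing. Iterating the Cartier operator gives a nonzero additive map $\Tr:\Omega_K^n\to\Omega^n_K$ with $\Tr(f^q\theta)=f\Tr(\theta)$. It depends only on $K$, and it preserves regular forms on every smooth variety with function field $K$ \cite[Section 1.3]{BK05}.

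Let $P$ be any divisor over $X$. A normal model containing $P$ is smooth at the generic point of $P$. Factoring $q$-th powers of a local equation of $P$ out of $\theta$, we get
\[
\ord_P\Tr(\theta)\geq\Big\lfloor\frac{\ord_P\theta}{q}\Big\rfloor\geq\frac{\ord_P\theta-(q-1)}q.
\]
Fix a nonzero $\theta_0\in\Omega^n_K$, take $K_X=\prindiv(\theta_0)$, and define $\phi:K\to K$ by $\Tr(f\theta_0)=\phi(f)\theta_0$. The last inequality becomes
\[
q\ord_P\phi(f)\geq\ord_Pf-(q-1)(1+\ord_P\theta_0).
\]
Here $1+\ord_P\theta_0=A(P)+\ord_P(K_X+D)$. Therefore, whenever $\phi(f)\neq0$,
\begin{equation}\label{eq:trace}
\begin{split}
q\ord_P\big(\prindiv\phi(f)+mL\big)\geq{}&\ord_P\big(\prindiv f+qmL-(q-1)(K_X+D)\big)\\&-(q-1)A(P).
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 2.} We prove the proposition in characteristic $p$. Put $\ell_q'=\lceil a_0q\rceil$. The divisor $\ell'_qL-(q-1)(K_X+D)$ differs from $q(a_0L-K_X-D)$ by a divisor with fixed support and bounded coefficients. By bigness, for all large $q$ there is $h\in K^\times$ with
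\[
\prindiv h+\ell_q'L-(q-1)(K_X+D)\geq0.
\]
Put $d_q=qm-\ell_q-\ell_q'$, so that $d_q/q\to\mu$.

Let $s\in\cF^{q\lambda}R_{d_q}$ and $\beta\in I_q$. Put $f=g_\beta hs$, and suppose that $\phi(f)\neq0$. The divisor on the right of \eqref{eq:trace} is the sum of $\prindiv s+d_qL$ and two effective $\bQ$-Cartier divisors. Hence, for every $P$,
\[
\ord_P\big(\prindiv\phi(f)+mL\big)\geq\frac1q\ord_P(\prindiv s+d_qL)-\frac{q-1}qA(P).
\]
If $P$ lies on $X$, then $A(P)\le1$ because $D$ is effective. The left side is then an integer greater than $-1$, and so $\phi(f)\in R_m$. For $P=E$ the right side is at least $\lambda-A(E)$. We obtain an additive map
\[
\Phi:\cF^{q\lambda}R_{d_q}\longrightarrow\big(\cF^{\lambda-A(E)}R_m\big)^{\oplus I_q},\qquad s\longmapsto\big(\phi(g_\beta hs)\big)_{\beta},
\]
which is semilinear for the automorphism $t\mapsto t^{1/q}$ of the ground field.

We claim that $\Phi$ is injective. The ring $\cO_{X,x}$ is finite over its subring of $q$-th powers. The $g_\beta$ span $\cO_{X,x}/(z_1^q,\dots,z_n^q)$, since $\fm_x^{nq+1}\subseteq(z_1^q,\dots,z_n^q)$. By Nakayama's lemma they generate $\cO_{X,x}$ over that subring, so they span $K$ over $K^q$. If $\Phi(s)=0$, it follows that $\phi$ vanishes on $K\cdot hs$. As $\phi\neq0$, this forces $s=0$. Thus
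\[
\dim\cF^{q\lambda}R_{d_q}\le q^n\dim\cF^{\lambda-A(E)}R_m,
\]
and \eqref{eq:limit} gives the result.

\medskip\noindent\textbf{Step 3.} Now let the characteristic be zero. Choose a resolution $\pi:Y\to X$ on which $E$ is a divisor. For integers $j\geq0$ we have $\cF^jR_\ell=H^0(Y,\ell\pi^*L-jE)$. Spread out all the data over a finitely generated $\bZ$-subalgebra of the ground field. Let $X',D',L',x',Y',E'$ be the geometric fibers over a general closed point. We can arrange the following finitely many conditions:
\begin{itemize}
\item the families are flat, $(X',D')$ is a pair, $Y'\to X'$ is a resolution, and $E'$ is a prime divisor with $A(E')=A(E)$;
\item $\ell_0L'$ separates $s_0$-jets at the smooth point $x'$;
\item the single number $\dim\cF^{\lambda-A(E)}R_m$ is the same for $X'$ as for $X$.
\end{itemize}
By upper semicontinuity, none of the numbers $h^0(Y,\ell\pi^*L-jE)$ decreases on passing to $Y'$. Hence $T(E')\geq T(E)$ and $\vol(\mu L'-\lambda E')\geq\vol(\mu L-\lambda E)$. For the same reason $a_0L'-(K_{X'}+D')$ is big. Step 2, applied to $X'$, finishes the proof.
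\end{proof}

\subsection{Proof of Theorem~\ref{thm:RR}}
\begin{proof}
In (a) we may assume $\lambda\le mT(E)$, and in (b) we may assume $\lambda<(m-b)T(E)$, since the statements are otherwise trivial. In these ranges the volumes are continuous by Lemma~\ref{lem:vol}. Let $c_0\to c$ and $a_0\to a$ in Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\begin{rem}\label{rem:allval}
For a complex klt pair, Theorem~\ref{thm:RR} holds for every nontrivial valuation $v$ with $A(v)<\infty$. The proof of (a) is unchanged.

For (b), we may assume $0<t<T(v)$, where $t=\lambda/(m-b)$. Let $\eta>0$ be small. By Fujita approximation \cite[Theorem 3.5]{LM09}, there is $\ell$ such that $\cF_v^{\ell t}R_\ell$ generates an algebra of volume at least $\ell^n(\vol(L-tv)-\eta)$. Let $\fb$ be the base ideal of $\cF_v^{\ell t}R_\ell$. Retract $v$ to a monomial valuation on a log resolution of $(X,D,\fb)$ \cite{JM12}, and lower its weights slightly to rational numbers. This gives a divisorial valuation $v'\le v$ with $A(v')\le A(v)$ and $v'(\fb)>(1-\eta)\ell t$. Part (b) for $v'$ yields
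\[
n!\dim\cF_v^{(1-\eta)\lambda-A(v)}R_m\geq(m-b)^n\big(\vol(L-tv)-\eta\big),
\]
and we let $\eta\to0$. Theorem~\ref{thm:valuation} below then holds for these valuations as well, with the same proof.
\end{rem}

\section{Effective asymptotics of stability thresholds}\label{sec:asymp}

\subsection{Comparison of the $S^\tau$-invariants}
The next lemma refines the inequality $S\geq T/(n+1)$ of \cite[Lemma 2.6]{BJ20}. Related estimates for sub-barycenters are in \cite{JRT25}.

\begin{lem}\label{lem:mono}
If $0<\sigma\le1$ and $\sigma'\geq\sigma$, then
\[
S^\sigma(E)\geq\omega(\sigma)T(E)\quad\text{and}\quad S^{\sigma'}(E)\geq\frac{\omega(\sigma')}{\omega(\sigma)}S^\sigma(E).
\]
\end{lem}
\begin{proof}
For $r\in[0,1]$, let $Q(r)=\sup\{t\in[0,T(E)):\vol(L-tE)\geq r^nV\}$. By Lemma~\ref{lem:vol}, $Q$ is concave and nonnegative, and $Q(0)=T(E)$. Hence $Q(r)/(1-r)$ is nondecreasing on $[0,1)$. For $\sigma\le1$, Fubini's theorem and a direct computation give
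\[
\sigma S^\sigma(E)=\int_0^{\sigma^{1/n}}Q(r)\,nr^{n-1}dr,\qquad\sigma\,\omega(\sigma)=\int_0^{\sigma^{1/n}}(1-r)\,nr^{n-1}dr.
\]
So $S^\sigma(E)/\omega(\sigma)$ is the average of $Q(r)/(1-r)$ over $[0,\sigma^{1/n}]$ for a fixed positive measure. It is therefore at least $T(E)$, and nondecreasing in $\sigma\in(0,1]$.

It remains to treat $\sigma'=r^n>1$, where we may assume $\omega(\sigma')>0$. Then
\[
S^{\sigma'}(E)=r^{-n}S^1(E)\geq(n+1-nr)S^1(E)=\frac{\omega(\sigma')}{\omega(1)}S^1(E),
\]
and we apply the case $\sigma'=1$.
\end{proof}

\subsection{Uniform approximation of the $S^\tau$-invariants}
The case $k=N_m$ of the following theorem is the uniform bound left open in \cite{Pen25}. Its upper half, with a non-explicit constant, goes back to \cite{JRT24}.

\begin{thm}\label{thm:valuation}
Let $E$ be a divisor over $X$ with $A(E)\geq0$. For $1\le k\le N_m$ and $\tau=k/N_m$,
\[
\Big(1-\frac{b+c}{m\,\omega(\tau)}\Big)S^\tau(E)-\frac{A(E)}m\le S_{m,k}(E)\le\Big(1+\frac{b+c}{m\,\omega(\tau)}\Big)S^\tau(E).
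\]
Moreover,
\[
\Big(1-\frac bm\Big)T(E)-\frac{A(E)}m\le T_m(E)\le T(E).
\]
\end{thm}
\begin{proof}
We omit $E$ from the notation and write $\omega=\omega(\tau)\in(0,1)$. Put $\rho=(n!N_m/V)^{1/n}$. Theorem~\ref{thm:RR} with $\lambda=0$ gives
\[
m-b\le\rho\le m+c.
\]
For $\mu>0$, put $\sigma(\mu)=n!k/(\mu^nV)=\tau(\rho/\mu)^n$. Then
\begin{gather}
\frac1{n!k}\int_0^\infty\min\{n!k,\vol(\mu L-\lambda E)\}\,d\lambda=\mu\,S^{\sigma(\mu)},\label{eq:scale}\\
\mu\,\omega(\sigma(\mu))=\mu-(1-\omega)\rho.\label{eq:omega}
\end{gather}

We have $\sigma(m+c)\le\tau$. Theorem~\ref{thm:RR}(a), \eqref{eq:scale}, Lemma~\ref{lem:mono} and \eqref{eq:omega} give
\[
mS_{m,k}\le(m+c)S^{\sigma(m+c)}\le\frac{m+c-(1-\omega)\rho}{\omega}S^\tau\le\Big(m+\frac{b+c}\omega\Big)S^\tau,
\]
where the last step uses $\rho\geq m-b$.

Both lower bounds are trivial if $m\le b$, so assume $m>b$. Then $\sigma(m-b)\geq\tau$. By Theorem~\ref{thm:RR}(b),
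\[
mS_{m,k}\geq\frac1{n!k}\int_{A}^\infty\min\{n!k,\vol((m-b)L-\lambda E)\}\,d\lambda\geq(m-b)S^{\sigma(m-b)}-A.
\]
By Lemma~\ref{lem:mono}, \eqref{eq:omega} and $\rho\le m+c$,
\[
(m-b)S^{\sigma(m-b)}\geq\frac{m-b-(1-\omega)\rho}\omega S^\tau\geq\Big(m-\frac{b+c}\omega\Big)S^\tau.
\]
Finally, Theorem~\ref{thm:RR}(b) shows that $\cF^{\lambda-A}R_m\neq0$ for $0\le\lambda<(m-b)T$. Hence $mT_m\geq(m-b)T-A$.
\end{proof}

\begin{rem}
In \cite[Theorem 4.13]{Pen25}, the bound for $T-T_m$ is stated as $2A/m$. The argument there gives an additional term proportional to $T/m$, and such a term is needed. Indeed, at a very general point of a complex curve of genus $g$ one has $A=1$ and $T-T_m=g/m$ for large $m$. This does not affect the $O(1/m)$ statements of that paper.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:uniform}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
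Put $\gamma=(b+c)/\omega(\tau)$. The upper bound for $S_{m,k}$ in Theorem~\ref{thm:valuation} gives $\delta^\tau\le(1+\gamma/m)\delta_{m,k}$. The lower bound, together with $\delta_{m,k}S_{m,k}(E)\le A(E)$, gives for every $E$
\[
\Big(1-\frac\gamma m-\frac{A(E)}{mS^\tau(E)}\Big)\delta_{m,k}\le\frac{A(E)}{S^\tau(E)}.
\]
Letting $A(E)/S^\tau(E)$ tend to $\delta^\tau$, we get $\delta^\tau\geq(1-(\gamma+\delta^\tau)/m)\delta_{m,k}$. By Lemma~\ref{lem:mono} and \eqref{eq:alpha}, we have $\delta^\tau\le\alpha/\omega(\tau)\le c/\omega(\tau)$. Hence $\gamma+\delta^\tau\le\Lambda/\omega(\tau)$, which proves the estimate for $\delta_{m,k}$.

The estimate for $\delta_m$ is the case $k=N_m$, since $\omega(1)=1/(n+1)$. The same argument with $T_m$ gives $\alpha_m\geq\alpha\geq(1-(b+\alpha)/m)\alpha_m$, and $b+\alpha\le\Lambda$.
\end{proof}

\begin{rem}\label{rem:compare}
The function $S^\tau$ is nonincreasing in $\tau$, and $\tau S^\tau$ is nondecreasing. So Theorem~\ref{thm:main} contains the case $\tau>0$ of \cite[Theorem 5.1]{Pen25}. Since $\alpha\le\delta^\tau\le\alpha/\omega(\tau)$, it also gives
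\[
\delta_{m,k}-\alpha=O\big((k/N_m)^{1/n}+1/m\big),
\]
whereas the bound there is $O(\max\{k/N_m,1/m\}^{1/n})$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
(a) Here $a=0$. By Ein--K\"uchle--Lazarsfeld \cite[Theorem 1]{EKL95}, the Seshadri constant of a nef and big line bundle at a very general point is at least $1/n$. This constant is computed by separation of jets \cite[Section 6]{ELMNP09}. Applying both facts on a resolution of $X$ gives $\varepsilon\geq1/n$.

(b) Let $r>0$ be such that $r$ times the relative log canonical divisor is Cartier. On the generic fiber $(X,D)$, choose $\ell$ so that $\ell L$ is the sum of a very ample divisor and an effective divisor, and so that $\ell L-r(K_X+D)$ has a nonzero section. Both properties persist over a dense open subset of the base, where $\varepsilon\geq1/\ell$ and $a\le\ell/r$. We conclude by Noetherian induction.
\end{proof}

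\subsection{Line bundles that are not big}\label{subsec:nonbig}
The definitions of $\alpha_m$ and $\delta_m$ make sense for any line bundle with $N_m>0$.

\begin{thm}\label{thm:nonbig}
Let $(X,D)$ be a complex projective klt pair. Let $L$ be a line bundle that is $\bQ$-linearly equivalent to a nonzero effective $\bQ$-divisor. Then, along the integers $m$ with $N_m>0$, both $\alpha_m(L)$ and $\delta_m(L)$ converge to finite limits with error $O(1/m)$.
\end{thm}
\begin{proof}
Below, $C$ denotes constants independent of $m$ and $E$. After replacing $L$ by its multiple by $\gcd\{m:N_m>0\}$, we have $N_m>0$ for all large $m$. Since $R_m$ embeds, by multiplication with a section, into $H^0(X,mH)$ for a fixed ample $H$, and $\alpha(H)>0$ \cite{BJ20}, we have $S_m(E)\le T_m(E)\le CA(E)$.

\medskip\noindent\textbf{Step 1.} We pass to a variety on which the line bundle is big. Choose $G\in|rL|$ for some $r\geq1$, and let $K'\subseteq K(X)$ be the field generated by the spaces $H^0(X,\ell G)$. By flattening, there are a normal birational model $\pi:Y\to X$ and an equidimensional morphism $f:Y\to Z$ onto a smooth projective variety with function field $K'$. By equidimensionality there is a largest $\bQ$-divisor $G_Z$ with $f^*G_Z\le\pi^*G$. After replacing $r$ and $G$ by multiples, $G_Z$ is integral. Its maximality gives $R_{r\ell}=H^0(Z,\ell G_Z)$. These spaces generate $K'$, so either $G_Z$ is big or $Z$ is a point.

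Let $E$ be a divisor over $X$. The restriction $w$ of $\ord_E$ to $K'$ is trivial or divisorial. On $R_{r\ell}$, the vanishing orders along $E$ and along $w$ differ by the constant $\ell\ord_E(\pi^*G-f^*G_Z)$. If $w$ is trivial, then $S_{r\ell}(E)$ and $T_{r\ell}(E)$ do not depend on $\ell$. Otherwise we apply Theorem~\ref{thm:valuation} on $Z$, where $T(w)\le CA_Z(w)$. In both cases $S_{r\ell}(E)$ and $T_{r\ell}(E)$ converge to limits $S(E)$ and $T(E)$, with error at most $CA_Z(w)/\ell$.

\medskip\noindent\textbf{Step 2.} We claim that $A_Z(w)\le CA(E)$. Let $\tilde Y\to Y$ be a log resolution of $(X,D)$, and let $J\neq0$ be the ideal of maximal minors of the Jacobian of $\tilde Y\to Z$. Write $w=e\ord_F$. A local generator of $\cO_Z(K_Z)$ at the center of $w$ equals $z^{A_Z(F)}$ times a form with a logarithmic pole along $F$, where $z$ is a local equation of $F$. Pull it back and wedge it with $n-\dim Z$ coordinate differentials of $\tilde Y$. Since logarithmic forms pull back to logarithmic forms, comparing orders along $E$ gives
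\[
A_Z(w)=eA_Z(F)\le A_{\tilde Y}(E)+\ord_E(J)\le CA_{\tilde Y}(E).
\]
As $(X,D)$ is klt, $A_{\tilde Y}(E)\le CA(E)$, which proves the claim.

\medskip\noindent\textbf{Step 3.} For any large $m$, choose multiples $m'<m<m''$ of $r$ such that $m''-m'$ is bounded and $N_{m-m'},N_{m''-m}>0$. Multiplication by nonzero sections gives
\begin{gather*}
m'N_{m'}S_{m'}(E)\le mN_mS_m(E)\le m''N_{m''}S_{m''}(E),\\
m'T_{m'}(E)\le mT_m(E)\le m''T_{m''}(E),\qquad N_{m'}\le N_m\le N_{m''}.
\end{gather*}
By Theorem~\ref{thm:RR} on $Z$, we have $N_{m''}/N_{m'}=1+O(1/m)$. Hence $|S_m(E)-S(E)|$ and $|T_m(E)-T(E)|$ are at most $CA(E)/m$. So $1/\delta_m$ and $1/\alpha_m$ converge to $\sup_ES(E)/A(E)$ and $\sup_ET(E)/A(E)$, with error $O(1/m)$. These suprema are positive: take $E$ with $w$ nontrivial, or a component of $G$ if $Z$ is a point. The theorem follows.
\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}

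In this section the ground field is $\bC$. We use a boundary to make a chosen divisor compute the thresholds.

\begin{lem}\label{lem:boundary}
Let $X$ be smooth, $L$ big, and $F\subset X$ a smooth prime divisor. There is $C_0>0$ such that the following holds for $D=(1-\eta)F$, with $\eta\in(0,1)$ rational. If $I$ is one of the invariants $S_{m,k}$, $S^\tau$ $(\tau\le1)$ or $T$, and $I(F)\geq C_0\eta$, then $\inf_EA(E)/I(E)=\eta/I(F)$.
\end{lem}
\begin{proof}
Write an effective divisor $B\sim_\bQ L$ as $B=eF+B'$, where $F$ is not a component of $B'$. Since $0\le e\le T(F)$, the degrees of $B'$ and $B'|_F$ in a fixed projective embedding are bounded by some $C_0$. So are their multiplicities at every point. By inversion of adjunction, $(X,F+B'/C_0)$ is log canonical. Hence $\ord_E(B)\le e\ord_E(F)+C_0A_{X,F}(E)$ for every $E$. Taking maxima and then limits, we get
\[
I(E)\le I(F)\ord_E(F)+C_0A_{X,F}(E).
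\]
Since $A(E)=\eta\ord_E(F)+A_{X,F}(E)$, the right side is at most $I(F)A(E)/\eta$. Equality holds for $E=F$.
\end{proof}

\subsection{Projective bundles over curves}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $\Gamma$ be a smooth curve of genus $g$, and let $M_1,\dots,M_n$ be line bundles on $\Gamma$ of degrees $n+1,1,\dots,1$. Put $X=\bP(M_1\oplus\dots\oplus M_n)$ and $L=\cO_X(1)$, which is ample. Let $F$ be a very general fiber, and let $D=(1-\eta)F$.

We have $K_X\equiv-nL+(2g-2+2n)F$, and $L-(n+1)F$ is pseudo-effective. Hence $a\le2g/(n+1)$. Also $\varepsilon\geq1/n$, as in the proof of Corollary~\ref{cor:uniform}. For $g$ large in terms of $n$, this gives
\begin{equation}\label{eq:Lambda}
\Lambda\le\frac{11g}{5(n+1)}.
\end{equation}

The space $R_m$ is the direct sum of the spaces $H^0(\Gamma,\sum u_iM_i)$, over $u\in\bZ_{\geq0}^n$ with $\sum u_i=m$. For $m\geq2g$, the vanishing orders along $F$ in such a summand are $0,1,\dots,m+nu_1-g$. It follows that
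\[
N_m=(2m+1-g)\binom{m+n-1}{n-1},\qquad T_m(F)=n+1-\frac gm.
\]
The function $\psi(t)=\vol(L-tF)/V$ does not depend on $g$:
\[
2\psi(t)=2-t\ \text{ on }[0,1],\qquad 2\psi(t)=\Big(1-\frac{t-1}n\Big)^n\ \text{ on }[1,n+1].
\]
We have $\int_t^\infty\psi\le\frac54\psi(t)$ for all $t\geq0$. Indeed, $\int_t^\infty\psi\le\psi(t)$ for $t\geq1$. For $t\le1$ the ratio is at most $\frac12(y+y^{-1})$, where $y=2-t\in[1,2]$. Consequently, for $0<\sigma=\psi(t)<1$,
\begin{equation}\label{eq:excess}
-\sigma\frac{d}{d\sigma}S^\sigma(F)=\frac1\sigma\int_t^\infty\psi\le\frac54.
\end{equation}
Also $S^1(F)\le\frac54$, so Lemma~\ref{lem:mono} gives $S^\tau(F)\le\frac54(n+1)\omega(\tau)$ for $\tau\le1$.

Let a superscript $\circ$ refer to the same construction with $g=0$. The vanishing orders for genus $g$ arise from those for genus $0$ by subtracting $g$ and discarding the negative ones. Thus $S_{m,k}(F)=S^\circ_{m,k}(F)-g/m$ for $k\le N_m$. Put
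\[
\sigma=\frac k{N_m^\circ}=\tau\,\frac{2m+1-g}{2m+1}.
\]
Theorem~\ref{thm:valuation} in genus $0$ gives $S^\circ_{m,k}(F)\le S^\sigma(F)+C_n/m$, where $C_n$ depends only on $n$. For $m\geq8g$, \eqref{eq:excess} gives
\[
S^\sigma(F)-S^\tau(F)\le\frac54\log\frac\tau\sigma\le\frac54\cdot\frac g{2m-g}\le\frac{2g}{3m}.
\]
If $g\geq12C_n$, we conclude that $S^\tau(F)-S_{m,k}(F)\geq g/(4m)$ for all $k$.

Since $S_{m,k}(F)\geq S_m(F)$ and $S_m(F)\to S(F)>0$, we can fix $\eta$ so small that Lemma~\ref{lem:boundary} applies for all large $m$, all $k$ and all $\tau$. Then
\[
1-\frac{\delta^\tau}{\delta_{m,k}}=1-\frac{S_{m,k}(F)}{S^\tau(F)}\geq\frac{g}{5(n+1)m\,\omega(\tau)},\qquad1-\frac{\alpha}{\alpha_m}=\frac g{(n+1)m}.
\]
Together with \eqref{eq:Lambda}, this proves both inequalities. By Theorem~\ref{thm:main}, the last equality forces $\Lambda\geq g/(n+1)$. As $\varepsilon\geq1/n$, it follows that $a\varepsilon\to\infty$ with $g$.
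\end{proof}

\subsection{Toric examples}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Put $d=n-1$ and let $m\geq2d$. For $(x_0,M)=(1,4m)$ or $(0,m)$, consider the polytope
\[
P=\Big\{(x,y_1,\dots,y_d)\in\bR^n:\ x_0\le x\le x_0+1,\quad y_i\geq\frac xM,\quad\sum_iy_i\le1+\frac{d\cdot x}M\Big\}.
\]
Each slice with $x$ constant is a translate of the standard $d$-simplex.

Let $X$ be a smooth projective toric variety whose fan refines the normal fan of $P$. Let $v_j$ be the primitive generators of its rays and $D_j$ the corresponding divisors, and put $L=\sum_j\lceil-\min_P\langle\cdot,v_j\rangle\rceil D_j$. The affine span of each facet of $P$ contains a lattice point, so $P$ is the polytope of $L$. Thus $L$ is big, and $R_m$ has a monomial basis indexed by $P\cap\frac1m\bZ^n$. If $F$ is the divisor of a facet, then $\frac1m\ord_F$ is given on this basis by an affine function that vanishes on the facet.

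We take $D=(1-\eta)F$ for such an $F$, with $\eta$ small enough for Lemma~\ref{lem:boundary}. Then $-(K_X+D)$ is $\bQ$-linearly equivalent to an effective divisor, so $a=0$. Moreover, $P$ contains the standard $n$-simplex scaled by $\frac12$ and translated by $(x_0,\frac1m,\dots,\frac1m)$. Hence, for divisible $\ell$, the bundle $\ell L$ separates $\frac\ell2$-jets at the points of the torus, and $\varepsilon\geq\frac12$.

For the $\alpha$-invariant, take $(x_0,M)=(1,4m)$ and the facet on which $\xi=1+d\cdot x/M-\sum y_i$ vanishes. The maximum of $\xi$ on $P$ is $1$. At a point of $P\cap\frac1m\bZ^n$, every $y_i$ is positive, hence at least $\frac1m$. So the maximum of $\xi$ on these points is $1-\frac d{2m}$, attained at $(2,\frac1m,\dots,\frac1m)$. Therefore
\[
\frac{\alpha}{\alpha_m}=\frac{T_m(F)}{T(F)}=1-\frac{n-1}{2m}.
\]

For the $\delta$-invariant, take $(x_0,M)=(0,m)$ and the facet $x=0$. Then $S(F)=\frac12$. The slice $x=0$ contains $\binom{m+d}d$ points of $\frac1m\bZ^n$. For $1\le j\le m$, the slice $x=j/m$ contains
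\[
\binom{m+\lfloor jd/m\rfloor}{d}=\binom md\Big(1+\frac{d\lfloor jd/m\rfloor}m+O(m^{-2})\Big)
\]
points, where the implied constant depends only on $n$. Since $\sum_{j=0}^m(\frac jm-\frac12)=0$, we get
\[
S_m(F)-\frac12=\frac dm\int_0^1\Big(t-\frac12\Big)\lfloor td\rfloor\,\mathrm{d}t+O(m^{-2})=\frac{d^2-1}{12m}+O(m^{-2}).
\]
Hence $\delta/\delta_m=S_m(F)/S(F)=1+\frac{n(n-2)}{6m}+O(m^{-2})$, which gives the claim for large $m$.
\end{proof}

\begin{thebibliography}{ELMNP09}

\bibitem[BC11]{BC11} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. \textbf{147} (2011), 1205--1229.

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[BK05]{BK05} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

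\bibitem[BKMS15]{BKMS15} S. Boucksom, A. K\"uronya, C. Maclean, and T. Szemberg, \emph{Vanishing sequences and Okounkov bodies}, Math. Ann. \textbf{361} (2015), 811--834.

\bibitem[BL22]{BL22} H. Blum and Y. Liu, \emph{Openness of uniform K-stability in families of $\bQ$-Fano varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022), 1--41.

\bibitem[EKL95]{EKL95} L. Ein, O. K\"uchle, and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[ELMNP09]{ELMNP09} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye, and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009), 607--651.

\bibitem[FO18]{FO18} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem[HW02]{HW02} N. Hara and K.-i. Watanabe, \emph{F-regular and F-pure rings vs. log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

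\bibitem[Jin24]{Jin24} C. Jin, \emph{A counterexample to Tian's Stabilization Conjecture}, arXiv:2412.02683.

\bibitem[JM12]{JM12} M. Jonsson and M. Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[JR24]{JR24} C. Jin and Y. A. Rubinstein, \emph{Asymptotics of quantized barycenters of lattice polytopes with applications to algebraic geometry}, with an appendix by Y. Liu, arXiv:2406.18969.

\bibitem[JRT24]{JRT24} C. Jin, Y. A. Rubinstein, and G. Tian, \emph{Asymptotics of discrete Okounkov bodies and thresholds}, arXiv:2410.20694.

\bibitem[JRT25]{JRT25} C. Jin, Y. A. Rubinstein, and G. Tian, \emph{Stability thresholds for big classes}, preprint, 2025.

\bibitem[KL26]{KL26} D. Kim and D.-W. Lee, \emph{On the quasi-monomiality of the $\alpha$- and $\delta$-invariants}, arXiv:2604.18465.

\bibitem[KM83]{KM83} J. Koll\'ar and T. Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. \textbf{105} (1983), 229--252.

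\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[MS14]{MS14} M. Musta\c t\u a and K. Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), 861--878.

\bibitem[Pen25]{Pen25} J. Peng, \emph{Asymptotics of stability thresholds}, arXiv preprint, September 2025.

\bibitem[Tia87]{Tia87} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $c_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[Tuc12]{Tuc12} K. Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

\end{thebibliography}

\end{document}
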